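# Scaling of Self-Avoiding Tethered Membranes: Large-$d$ Results to All Loop Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crumpled phase of self-avoiding polymerized membranes is studied by a skeleton expansion in the inverse space dimension $1/d$, which applies directly at internal dimension $D=2$. The $n$-loop contribution to the deviation of $\nu$ from its variational value is shown to be of relative order $d^{1-n}$. For $D=2$ this gives $\nu\simeq 4/d-2\sqrt{\pi/d}\;2^{-d/2}$. The next two orders are calculated in closed form and include a three-loop term. The leading correction-to-scaling exponents are found to be complex.

---

A crumpled polymerized membrane of internal size $L$ has a radius $R\sim L^\nu$, and the value of $\nu$ in the presence of self-avoidance is a long-standing problem [1]. Simulations in $d=3$ find flat sheets, even for very weak repulsion [2]. Those of Ref. [3] find flat sheets for $d\le4$ and crumpled ones for $5\le d\le 8$. A Gaussian variational ansatz gives $\nu=2D/d$ for a $D$-dimensional membrane [4].

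The systematic approach is the expansion in $\varepsilon=2D-d(2-D)/2$ [5], which is renormalizable to all orders [6]. David and Wiese carried it to two loops [7,8], to our knowledge still the highest order available. Their coefficients are numerical, and since membranes lie at $\varepsilon=4$, their estimate depends on the choice of extrapolation variables. They observed that the correction to $2D/d$ is exponentially small at large $d$ at one and two loops, and argued that this remains true at higher orders. The limit $d\to\infty$ at fixed $\varepsilon$ was later used for the instanton of the model [9]. A resummation near $D=2$ was achieved for the simpler problem of a phantom manifold avoiding one point [10].

In this letter we calculate the correction itself, to all orders in $\varepsilon$:

$$2D-\nu d=\frac{\varepsilon}{2}\sqrt{\pi d}\;2^{-d/2}\,\bigl[1+O(1/d)\bigr],\qquad 0<\varepsilon\le4 . \tag{1}$$

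The terms of relative order $1/d$ and $1/d^2$ are given in (23). No extrapolation is involved. The derivation is one of perturbative field theory: it holds order by order in a skeleton expansion, whose convergence we do not claim.

We start from the Edwards Hamiltonian

$$\mathcal H=\frac12\int_x(\nabla\vec r)^2+\frac b2\int_x\!\int_y\delta^d\bigl(\vec r(x)-\vec r(y)\bigr),\tag{2}$$

and call the bilocal operator a dipole. We use the following result of Ref. [6]. Logarithmic short-distance divergences arise only when a group of dipoles contracts to one point, which generates $(\nabla\vec r)^2$, or to two points, which generates a single dipole. The coefficients are local, so they are the same whether the two points lie on one membrane or on two.

Set $\eta=2D-\nu d$, $\nu_0=(2-D)/2$ and $\sigma=\nu-\nu_0=(\varepsilon-\eta)/d$. Up to terms of order $\eta$,

$$\nu_0=\frac{4-\varepsilon}{d+4},\qquad \sigma=\frac{\varepsilon}{d},\qquad \nu=\frac{4}{d+4}\Bigl(1+\frac\varepsilon d\Bigr).\tag{3}$$

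All three are small at large $d$. Below, $S_D=2\pi^{D/2}/\Gamma(D/2)$ and $\zeta_n=\zeta(n)$.

As in the self-consistent treatment of large-$N$ critical points [11], we expand in the full correlation function at the fixed point, $B(x)=\langle(\vec r(x)-\vec r(0))^2\rangle/d=A|x|^{2\nu}$. To a dipole with ends $x_i,y_i$ we attach the field $\vec\xi_i=(\vec r(x_i)-\vec r(y_i))/\sqrt{B(x_i-y_i)}$. Normal ordering gives

$$b\,\delta^d\bigl(\vec r(x_i)-\vec r(y_i)\bigr)=w(x_i-y_i):\!e^{-\xi_i^2/2}\!:\,,\qquad w(x)=b\,[2\pi B(x)]^{-d/2}=g\,|x|^{-2D}.\tag{4}$$

The last form neglects $\eta$ and defines $g$, which will turn out to be $O(\varepsilon)$. We write $\int_i=\frac12\int d^Dx_i\,d^Dy_i\,w(x_i-y_i)$. A line between two dipoles is their correlation coefficient,

$$\rho_{ij}=\nu\,\ell_{ij}+O(\nu^2),\qquad \ell_{ij}=\ln\frac{|x_i-y_j|\,|y_i-x_j|}{|x_i-x_j|\,|y_i-y_j|}.\tag{5}$$

The basic observable is

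$$P_x(q)=\bigl\langle e^{i\vec q\cdot(\vec r(x)-\vec r(0))}\bigr\rangle=e^{-z/2+W(z)},\qquad z=q^2B(x).\tag{6}$$

We treat the source $(x,0)$ as dipole number 0. Then $W$ is the sum of connected skeleton graphs. Since all vertices are even and self-energy insertions are absent, every set of dipoles not containing the source is joined to the rest by at least four lines.

We first show that *a skeleton graph with $n$ dipoles besides the source is $O(g^nd^{-n})$ for $z=O(d)$.* Let the graph have $E$ lines. When all distances are comparable, each line is $O(1/d)$ by (5). A closed loop of vector indices gives a factor $d$, and an index path between two legs of the source gives a factor $z$. Either one uses at least two lines. The graph is therefore $O(d^{-E/2})$, unless some integration ceases to converge as $\nu\to0$.

To find such integrations, shrink to size $t$ a cluster made of some whole dipoles and of single ends of $m$ others. Volume and weights give $t^{D(m-1)}$. Each line from a whole dipole to a dipole with no end in the cluster gives a further factor $t$. The integral converges for $m\ge2$. It also converges for $m=0$, where there are at least four such lines. Large distances are harmless: seen from far away the source lies in a small cluster of fixed position, and every dipole or line leaving that cluster costs a power.

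There remains $m=1$. This case is marginal only if all lines leaving the whole dipoles go to the dipole that owns the single end. We call such a cluster a *cloud*. Each of its $E_0$ attaching lines scales as $t^\nu$, so its size integral gives $\int^1dt\,t^{E_0\nu-1}=1/(E_0\nu)=O(d)$.

Now decompose the graph into blocks, the maximal pieces that cannot be disconnected by removing one vertex. Each block hangs from its vertex nearest to the source, and there is one cloud integration per block. Let a block have $n'$ further vertices. Each of them has at least four lines inside the block, by the skeleton condition applied to that vertex and everything hanging from it. The same holds for the vertex from which the block hangs, by the condition applied to the rest of the block and everything hanging from that. The block thus has at least $2(n'+1)$ lines and contributes at most $d^{-(n'+1)}\cdot d=d^{-n'}$. Multiplying over blocks gives the claim.

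The expansion in $\rho$ fails when endpoints are exponentially close in $d$. These configurations must be bounded, because the effect we seek is itself exponentially small. The unexpanded integrand for $n$ dipoles is $(\det Q)^{-d/2}$, where $Q$ is the covariance matrix of one component of the differences $\vec r(x_i)-\vec r(y_i)$. Set $A=1$. As $\nu\to0$, the distance $|x-x'|^{2\nu}$ becomes ultrametric. The endpoints then form clusters that merge at heights $u_v$, and each merging carries a volume $u_v^{D/2\nu}=u_v^{d/4}$. Up to a factor $e^{o(d)}$, a configuration has the weight $[\prod_vu_v/(\det Q)^2]^{d/4}$.

Call a dipole open in a cluster $c$ if exactly one of its ends lies in $c$. Let $e_c\in\mathbb R^n$ have entries $\pm1$ for the open dipoles, according to which end lies in $c$, and 0 otherwise. Then $Q$ is the final value of $Q(h)=\frac12\int_0^hdh'\sum_ce_ce_c^T$, where the sum runs over the clusters at height $h'$. Moreover $Q_{ii}(h)=h$ as long as dipole $i$ is open. Define

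$$\Psi(h)=2\ln\det Q(h)-\sum_v\ln\min(u_v,h)-\ln h .\tag{7}$$

This vanishes for small $h$. The weight is $e^{-d\Psi/4}$, evaluated at the last merging, times the power $-D$ of the overall size. Differentiating,

$$\Psi'(h)=\sum_c\bigl(e_c^TQ^{-1}e_c-1/h\bigr).\tag{8}$$

For any vector $f$ one has $e_c^TQ^{-1}e_c\ge(e_c\cdot f)^2/f^TQf$. If $c$ has an open dipole, taking $f$ along it shows that the term in (8) is non-negative. If $c$ has two, taking their signed sum gives $f^TQf<4h$, and the term is strictly positive. A cluster with no open dipole contributes $-1/h$, but its four outgoing lines add $2/h$. Hence everything except generic configurations and clouds is exponentially suppressed, and the expansion in $\rho$ gives the correct series in $1/d$.

The same argument applies when $j$ of the dipoles are bridges between two membranes, all oriented the same way. Integration over the relative position replaces $\det Q$ by $j\det Q'$, where $Q'$ is the restriction of $Q$ to vectors whose bridge components sum to zero. There is one merging fewer, so we drop the last term of (7). For $N$ clusters this gives $\Psi'=\sum_ce_c^TQ'^{-1}e_c-(N-2)/h$.

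Suppose that $N'$ clusters of one membrane contain bridge ends, and select one bridge in each. The corresponding block of $Q$ has diagonal $h$ and non-negative entries. Its trace on the sum-zero subspace is therefore at most $(N'-1)h$. By the inequality between arithmetic and harmonic means, these clusters contribute at least $(N'-1)/h$. All other clusters are treated as before, so again $\Psi\ge0$. Thus *a term with $j$ bridges is at most $j^{-d/2}e^{o(d)}$*, whatever the number of dipoles inside each membrane. For $j=2$, a cluster holding a bridge end needs to supply at most $1/(2h)$, and it supplies $1/h$ if it also has an open dipole that is not a bridge. The expansion in $\rho$ is therefore valid in this case as well.

We can now list the graphs needed to order $d^{-2}$. One dipole contributes $-\int_1(e^{z\rho_{01}^2/2}-1-z\rho_{01}^2/2)$ to $W$. Two dipoles contribute only when the above bounds on the numbers of lines and index loops are saturated. This leaves a cloud inside a cloud, and a triangle with doubled lines. With $M_p=\int_1\rho_{01}^p$ and $T=\int_1\int_2\rho_{01}^2\rho_{12}^2\rho_{20}^2$,

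$$W(z)=-\frac{z^2}{8}M_4\Bigl(1-\frac{d^2}{8}M_4\Bigr)+\frac{d\,z^2}{16}\,T-\frac{z^3}{48}M_6+O(d^{-3}).\tag{9}$$

The amplitude $g$ is fixed by the Dyson equation. The self-energy graphs with both external legs on the same dipole sum to $b\int_x(1-\cos kx)\int_q(q^2/d)P_x(q)$. This is the variational self-energy multiplied by $\langle e^W\rangle_{d+2}$, where $\langle\cdot\rangle_N$ averages $z$ over the $\chi^2$ law with $N$ degrees of freedom.

If the legs sit on different dipoles, the $n'\ge2$ dipoles in the blocks between them cannot shrink to clouds, because a leg vanishes linearly with the size of its dipole. These blocks have at least $2n'-1$ lines, and at least one of them carries the external index. They are therefore $O(d^{-n'})$. Their overall scale integral has the same pole $1/\sigma$ as the variational term. To order $d^{-2}$ we thus need only two dipoles joined by three lines, and only the residue of that graph, which is obtained in a background linear in $x$.

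Let the background shift $\vec\xi_i$ by $\vec\phi_i$. One dipole gives $-\frac12\int_1\phi_1^2$ in the effective action, and the three-line graph gives $-\frac{d+2}{4}\int_1\int_2\rho_{12}^3\,\vec\phi_1\cdot\vec\phi_2$. Defining $S$ by $\int_2\rho_{12}^3\vec\phi_2=S\vec\phi_1$, we obtain for the propagator

$$G(k)^{-1}=k^2-\mathcal A\int d^Dx\,(1-\cos kx)\frac{w(x)}{B(x)},\qquad \mathcal A=\langle e^W\rangle_{d+2}+\frac d2S+O(d^{-3}).\tag{10}$$

The short-distance part of the integral is proportional to $k^2$ and cancels the bare term in the scaling solution, as in Ref. [4]. We check below that this requires no tuning. The rest follows from

$$\int d^Dx\,\frac{1-\cos kx}{|x|^{D+\alpha}}=J(\alpha)|k|^\alpha,\qquad J(\alpha)=-\frac{\pi^{D/2}\,\Gamma(-\alpha/2)}{2^\alpha\,\Gamma((D+\alpha)/2)},\tag{11}$$

continued in $\alpha$. Together with $B(x)=2\int_k(1-\cos kx)G(k)$, this gives $g\mathcal A=g_0\equiv-2J(2\nu)/[(2\pi)^DJ(D+2\nu)]$, that is

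$$g_0S_D^2=\frac{8(1+\sigma)\sin\pi\sigma}{\pi\nu}\,\frac{\Gamma(1-\nu)\Gamma(D+\nu)}{\Gamma(D/2)^2}=\frac{8\sigma}{\nu}(1+\sigma)(1+\sigma-\nu_0)\bigl[1+O(d^{-3})\bigr].\tag{12}$$

The exponent is fixed by the contraction to two points, which replaces $b$ by a scale-dependent $b_{\rm eff}$. Scale invariance of (10) requires $w\propto|x|^{-2D}$, hence $b_{\rm eff}(L)\propto L^{-\eta}$. This is the content of Eq. (14) of Ref. [7]. We read off $b_{\rm eff}$ from the second virial coefficient of two membranes, ordered by the number of bridges:

$$b_{\rm eff}=b-\frac{b^2}{2}\int\frac{d^dq}{(2\pi)^d}\Bigl[\int d^Dx\,P_x(q)\Bigr]^2+\dots\tag{13}$$

By the bound above, the omitted terms are of relative size $3^{-d/2}e^{o(d)}$. Changing variables from $x$ to $z$ gives

$$\int d^Dx\,P_x(q)=\frac{S_D}{2\nu}\Bigl(\frac{Aq^2}{2}\Bigr)^{-d/4}\Gamma(d/4)\,\langle e^W\rangle_{d/2}.$$

The $q$ integral in (13) is then logarithmic, with $\int dq/q=\nu\ln L$. Eliminating $g$, we find

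$$\eta=\eta_0\,\frac{\langle e^W\rangle_{d/2}^2}{\mathcal A},\qquad \eta_0=\frac{g_0S_D^2}{4\nu}\,\frac{\Gamma(d/4)^2}{\Gamma(d/2)}.\tag{14}$$

Exponentially small corrections to the Dyson equation change only the amplitude $g$, so they do not compete with (14). Since $W$ and $S$ vanish for $d\to\infty$, Eq. (14) gives (1).

As a check, let $\varepsilon\to0$ at any fixed $D$. Then $\eta=\eta_0=(\varepsilon-\eta)X$ with $X=\Gamma(d/4)^2/[(2-D)\Gamma(d/2)]$, so that $\nu=\nu_0+\varepsilon/[d(1+X)]$. This is the known one-loop result [5,6]. For polymers it reads $\nu=\frac12+\frac{4-d}{16}$.

It remains to calculate $M_4$, $M_6$, $S$ and $T$. The measure $d\mu=d^Dx\,d^Dy/|x-y|^{2D}$ is Möbius invariant, so we send the ends of the source to $\infty$ and 0. Let the images of $x_1$ and $y_1$ have lengths $Re^{s/2}$ and $Re^{-s/2}$ and relative angle $\theta$, and set $\Delta=2\cosh s-2\cos\theta$. Then $\ell_{01}=s$ and $d\mu=S_D\,(dR/R)\,ds\,d\Omega\,\Delta^{-D}$.

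In the cloud $R\ll1$ one has $\rho_{01}=R^\nu\sinh(\nu s)\,\Delta^{-\nu/2}$, and the cloud $R\gg1$ is its mirror image. Using this form for all $R<1$ makes a relative error $O(\nu)$ on a finite range of $\ln R$, while the total range is of order $1/\nu$. Therefore

$$M_p=\frac{gS_D\,\nu^{p-1}}{p}\int ds\,d\Omega\;s^p\,\Delta^{-D-p\nu/2}\;\bigl[1+O(\nu^2)\bigr].\tag{15}$$

The moments follow from the convolution of two power laws in $D$ dimensions,

$$\int ds\,d\Omega\;e^{2\tau s}\Delta^{-D-2\nu}=\pi^{D/2}\,\frac{\Gamma(-1-\sigma-\nu)}{\Gamma(2+2\sigma)}\prod_\pm\frac{\Gamma(1+\sigma\pm\tau)}{\Gamma(-\nu\pm\tau)}.\tag{16}$$

Analytic continuation is needed only for the terms $\tau^0$ and $\tau^2$, which we do not use. To first order in $1/d$, the fourth moment is $\frac32S_D(\zeta_3+\frac32\zeta_4\nu_0)(1-3\sigma-\nu)$. To leading order, the sixth is $\frac{45}{2}\pi\zeta_5$. With (12),

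$$M_4=\frac{g}{g_0}\;3\sigma\nu^2(1-2\nu)\Bigl(\zeta_3+\frac32\zeta_4\nu_0\Bigr),\qquad M_6=15\,\zeta_5\,\sigma\nu^4 .\tag{17}$$

The quantities $S$ and $T$ are needed only at leading order, where we may set $D=2$ and use (5). For $S$, place the fixed dipole at $(1,0)$ in the complex plane. The Möbius map is $x=Z/(Z-1)$, and the average of $x$ over the phase of $Z$ is the step function $\Theta(|Z|-1)$. Integrating $x_2-y_2$ over the common phase and over $\ln R$ therefore gives $2\pi s$. Hence $S=\pi g\nu^3\int ds\,d\theta\,s^4\Delta^{-2}=2M_4$.

For $T$, let $\mathcal K$ be the operator with kernel $\ell_{12}^2$ and measure $d\mu$, and let $t_n$ be the diagonal element of $\mathcal K^n$ per unit of $\ln R$. The two clouds give $\int dR/R\to1/(2\nu)$, so that $M_4=g\nu^3t_2/4$ and $T=g^2\nu^5t_3/8$. The fourth moment above gives $t_2=6\pi^2\zeta_3$.

The kernel $\ell_{12}^2$ is the two-gluon exchange between color dipoles, whose spectrum is known [12]. To obtain it in our normalization, set $u_i=x_i-y_i$ and use

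$$\int d^2x_2\,\ell_{12}^2=4\int\frac{d^2k}{k^4}\,(1-\cos k\cdot u_1)(1-\cos k\cdot u_2)\qquad(u_2\text{ fixed}).$$

Acting on $|u|^{1-i\tau}e^{il\theta}$ requires two transforms of the type (11), at $\alpha=1\pm i\tau$. Each vanishes for odd $l$ and has the coefficient $-\pi2^{-\alpha}i^l\,\Gamma(\frac{|l|-\alpha}{2})/\Gamma(1+\frac{|l|+\alpha}{2})$ for even $l$. The eigenvalues for even $l$ are thus

$$\lambda(l,\tau)=\frac{16\pi^2}{[\tau^2+(l-1)^2]\,[\tau^2+(l+1)^2]}.\tag{18}$$

By the completeness relation of $SL(2,\mathbb C)$ [12], $t_n$ equals $\sum_l\int d\tau\,(l^2+\tau^2)\lambda^n$ times a constant independent of $n$. After removing the factor $(16\pi^2)^n$, the $\tau$ integrals for $l\ge2$ are

$$\begin{aligned}n=2:&\quad\frac{\pi}{16}\Bigl[-\frac1{l^3}+\frac12\sum_\pm\frac{1}{(l\pm1)^3}\Bigr],\\ n=3:&\quad\frac{\pi}{256}\Bigl[\frac3{l^5}-\frac1{l^3}+\frac12\sum_\pm\Bigl(\frac{3}{(l\pm1)^5}\pm\frac{3}{(l\pm1)^4}+\frac1{(l\pm1)^3}\Bigr)\Bigr].\end{aligned}\tag{19}$$

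For $l=0$ they are $\pi/16$ and $7\pi/256$. Summing over all even $l$ gives $3\pi\zeta_3/32$ and $3\pi(\zeta_3+4\zeta_5)/512$. The first sum is proportional to $\zeta_3$, as it must be, and fixes the constant. We conclude that

$$t_3=6\pi^4(\zeta_3+4\zeta_5),\qquad T=3(\zeta_3+4\zeta_5)\,\sigma^2\nu^3 .\tag{20}$$

We now collect the terms. Write (9) as $W=-a(z/d)^2-c(z/d)^3$. The factor $g/g_0=1+a+O(d^{-2})$ in (17) cancels the nested cloud in (9). Inserting (3) gives

$$a=\frac{6\zeta_3\varepsilon}{d}+\frac{\varepsilon}{d^2}\bigl[-96\zeta_3+9\zeta_4(4-\varepsilon)-48\zeta_5\varepsilon\bigr],\qquad c=\frac{80\zeta_5\varepsilon}{d^2}.\tag{21}$$

Using $\langle z^2\rangle_N=N(N+2)$ and $dS/2=8a/d$, we have $\ln\mathcal A=-a(1-2/d)-c$ and $2\ln\langle e^W\rangle_{d/2}=-\frac a2(1+4/d)-\frac c4$. Hence, up to relative corrections $O(d^{-3})$,

$$\ln\frac{\eta}{\eta_0}=\frac a2\Bigl(1-\frac8d\Bigr)+\frac{3c}{4},\qquad \eta_0=\varepsilon\,\frac{d+4}{8}\,\frac{\Gamma(d/4)^2}{\Gamma(d/2)}\Bigl[1+\frac{\varepsilon(d+4)}{d(d+\varepsilon)}\Bigr].\tag{22}$$

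Our main result is

$$\boxed{\;2D-\nu d=\varepsilon\,\frac{d+4}{8}\,\frac{\Gamma(d/4)^2}{\Gamma(d/2)}\,\exp\Bigl[\frac{(1+3\zeta_3)\,\varepsilon}{d}+\frac{c_1\varepsilon-c_2\varepsilon^2}{d^2}+O(d^{-3})\Bigr]\;}\tag{23}$$

with $c_1=4-72\zeta_3+18\zeta_4+60\zeta_5$ and $c_2=\frac32+\frac92\zeta_4+24\zeta_5$. For membranes, $D=2$ and $\varepsilon=4$, it becomes

$$\nu=\frac4d-\frac{(d+4)^2}{2d^2}\,\frac{\Gamma(d/4)^2}{\Gamma(d/2)}\,\exp\Bigl[\frac{12\zeta_3}{d}-\frac{144\,(2\zeta_3+\zeta_5)}{d^2}+O(d^{-3})\Bigr].\tag{24}$$

The power counting also gives the structure of the higher orders. Each dipole brings a factor $g/d$, which is of order $\varepsilon/d$. Apart from the cloud denominators, which are multiples of $\nu$, the integrals are regular in $\nu$ and $\nu_0$. By (3), $\varepsilon$ therefore enters the exponent of (23) only through $\varepsilon/d$.

Consequently, if $\nu d$ is expanded in $\varepsilon$ at fixed $d$, the $n$-loop term of $\eta$ is of relative order $d^{1-n}$. This confirms the exponential smallness proposed in Refs. [7,8] at every order. It also shows that in these variables the $n$-loop truncation has a relative error $O(d^{-n})$, even at $\varepsilon=4$. The leading ratio of the two-loop to the one-loop term is $(1+3\zeta_3)\varepsilon/d$. For the three-loop term the leading ratio is

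$$\Bigl[-1+3\zeta_3+\frac92(\zeta_3^2-\zeta_4)-24\zeta_5\Bigr]\frac{\varepsilon^2}{d^2}\simeq-20.6\,\frac{\varepsilon^2}{d^2}.$$

An expansion at fixed $D$ behaves differently. There $2^{-d/2}$ contains the factor $2^{\varepsilon/(2-D)}$, which no finite order reproduces.

Finally we examine the stability of the fixed point against homogeneous isotropic perturbations. Replace $B$ by $B(1+\kappa|x|^{-\omega})$ and linearize (10) in $\kappa$. With $\mathcal A$ held fixed, (11) gives

$$\Bigl(\frac d2+1\Bigr)\,\frac{J(2\nu-\omega)\,J(D+2\nu+\omega)}{J(2\nu)\,J(D+2\nu)}=1 .\tag{25}$$

The variation of $\mathcal A$ comes mainly from the weight $w$ inside the cloud, whose size integral becomes $1/(4\nu-\omega)$. It changes the left side by a relative amount $O(a\nu/|4\nu-\omega|)+O(d^{-2})$, which is $O(d^{-3/2})$ for $|\omega|\sim d^{-1/2}$. For small $\omega$, Eq. (25) reduces to

$$(2\nu-\omega)(2\sigma+\omega)(1+\omega/2)^2=2(d+2)\,\nu\sigma\,\bigl[1+O(\omega/d)\bigr].\tag{26}$$

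For $\varepsilon=O(1/d)$ its small roots are $\omega\simeq\frac4d\bigl(1\pm\sqrt{1-\varepsilon d/2}\bigr)$. As $\varepsilon\to0$ they reduce to the usual $\omega=\varepsilon$ and to the exponent $2\nu_0$ of the operator $\nabla_r^2\delta^d$. They collide at $\varepsilon\simeq2/d$, so the $\varepsilon$-expansion of $\omega$ has a branch point far below $\varepsilon=4$. At fixed $\varepsilon>0$,

$$\omega_\pm=\frac{4+3\varepsilon}{d}\pm i\sqrt{\frac{8\varepsilon}{d}}+O(d^{-3/2}).\tag{27}$$

For $D=2$ this is $\omega_\pm\simeq16/d\pm i\sqrt{32/d}$. The real part is positive, and the corrections to scaling oscillate in $\ln L$.

The remaining roots lie next to poles of the linearized equation. The clouds give poles at $4\nu,6\nu,\dots$, which belong to higher derivatives of the $\delta$ potential. The other positive poles are at $\omega$ of order one. Among them is the $k^4$ term of the self-energy, the bending rigidity, with $\omega=2+O(1/d)$. The negative roots of (25) are images of these under its symmetry $\omega\to-D-\omega$, and describe expectation values rather than couplings. The fixed point is thus attractive at large $d$, and in particular stable against a small rigidity. This answers, for large $d$, a question left open in Ref. [7].

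In conclusion, the exponent $\nu$ of the crumpled fixed point has been obtained at $D=2$ in a controlled large-$d$ expansion, whose first three terms include three-loop information. The expansion should be regarded as asymptotic. The two terms in the exponent of (24) are equal in size near $d=34$, so we draw no numerical conclusion for $d=3$. Nor does local stability tell us which microscopic models flow to this fixed point rather than to a flat phase. Reaching smaller $d$ will require a partial resummation, for which the chains generated by the kernel (18) are a natural first step.
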